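\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\tg}{\tilde\gamma}
\newcommand{\hA}{\hat A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\Lo}{\mathcal L_0}
\newcommand{\LL}{\mathbb L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title{Well-posed evolution and decay of gravitational radiation in the Fully Constrained Formulation with an outer boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give absorbing outer boundary conditions for the Fully Constrained Formulation (FCF) of the vacuum Einstein equations. With them, the complete nonlinear elliptic-hyperbolic system is locally well posed on a ball, provided that the shift equation is solvable and the field is weak at the boundary. The Dirac gauge, maximal slicing and all the constraints are preserved exactly. For small data the solution exists for all times and converges exponentially to flat spacetime. We also show that the Sommerfeld condition, applied to all components, violates the gauge already for linear waves.
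\end{abstract}

\section{Introduction}
A 3+1 simulation of an isolated source usually ends at an artificial boundary, which should let the radiation out without spoiling the constraints. In the Fully Constrained Formulation (FCF) \cite{B04} this boundary acts on five elliptic equations and on a hyperbolic system. Cordero-Carri\'on, Cerd\'a-Dur\'an and Ib\'a\~nez \cite{CC10} evolved the hyperbolic system with a Sommerfeld condition, keeping the elliptic variables fixed. They found numerically that perturbations leave the grid and that the equilibrium is recovered. In \cite{CC12} the elliptic variables were updated too, but without the back-reaction of the waves.

On the analytical side, hyperbolicity with fixed elliptic variables was shown in \cite{CC08}, where the well-posedness of the coupled system and a proof of gauge preservation were left open. Local uniqueness in the elliptic sector is the subject of \cite{CC09,SP25}, and boundary conditions for flat linear waves are studied in \cite{NB04,NCV10}. Local theorems with a timelike boundary exist for other formulations: a frame formulation \cite{FN99}, harmonic coordinates \cite{KW06,KRSW09}, and maximal slicing with zero shift and Dirichlet data for the radiation \cite{FS19}. These are free evolution schemes, as is the elliptic-hyperbolic system of \cite{AM03}, which has no boundary. Global results include a $2+1$ problem with totally geodesic boundary \cite{Su26} and the quasilinear Maxwell equations with an absorbing boundary \cite{PS18}. We know of no published existence theorem for the FCF with an outer boundary.

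Here we prove a local and a global theorem for the fully coupled vacuum system, with back-reaction and without symmetries.

\section{Formalism}
We write $g=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)$ and use Cartesian coordinates of the flat metric $f_{ij}$. The variables of \cite{CC10} are
\[
\gamma_{ij}=\psi^4\tg_{ij},\qquad h^{ij}=\tg^{ij}-f^{ij},\qquad \hA^{ij}=\psi^{10}\big(K^{ij}-\tfrac13K\gamma^{ij}\big).
\]
The relations $\det\tg=1$ and $\tg_{ij}\hA^{ij}=0$ are part of their definition. Let $D$ be the connection of $\gamma$, and let $\tilde D$, $\tilde\Gamma$, $\tilde\Delta$, $\tilde R^{ij}$ and $|\hA|$ refer to $\tg$. Put $\Lo=\partial_t-\mathcal L_\beta$, $D_0=\partial_t-\beta^k\partial_k$ and
\[
\cH^i=\partial_jh^{ij},\qquad \cM^i=\tilde D_j\hA^{ij},\qquad
\bar R^{ij}=\tilde R^{ij}+\tg^{k(i}\partial_k\cH^{j)},\qquad \bar R=\tg_{ij}\bar R^{ij}.
\]
Both $\bar R^{ij}-\frac12\tg^{kl}\partial_k\partial_lh^{ij}$ and $\bar R$ are quadratic in $\partial h$ and contain no second derivatives \cite{B04}. In vacuum the hyperbolic sector is
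\begin{align}
\Lo\tg^{ij}&=2N\psi^{-6}\hA^{ij}+\tfrac23\tg^{ij}\partial_k\beta^k,\label{h}\\
\Lo\hA^{ij}&=\tfrac53\hA^{ij}\partial_k\beta^k+2N\psi^{-6}\tg_{kl}\hA^{ik}\hA^{jl}\nonumber\\
&\quad+\big[N\psi^2\bar R^{ij}-\tilde D^i\tilde D^j(N\psi^2)+8\tilde D^{(i}\psi\,\tilde D^{j)}(N\psi)\big]^{\rm TF},\label{A}
\end{align}
where TF is the trace-free part for $\tg$. The elliptic sector is
\begin{align}
\tilde\Delta\psi&=\tfrac18\bar R\psi-\tfrac18|\hA|^2\psi^{-7},\label{psi}\\
\tilde\Delta(N\psi)&=\big(\tfrac18\bar R+\tfrac78|\hA|^2\psi^{-8}\big)N\psi,\label{N}\\
\tg^{kl}\partial_k\partial_l\beta^i+\tfrac13\tg^{ik}\partial_k\partial_l\beta^l&=\hA^{ij}\partial_j(2N\psi^{-6})-2N\psi^{-6}\tilde\Gamma^i_{kl}\hA^{kl}.\label{beta}
\end{align}
Up to terms with an undifferentiated factor $\cH^i$, these are Eqs.~(9), (10) and (14)--(16) of \cite{CC12}, with $w^{ij}_k=\partial_kh^{ij}$. The Dirac gauge $\cH=0$, the momentum constraint $\cM=0$ and maximal slicing $K=0$ are not among the equations solved, and will have to be deduced.

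It is convenient to use the \emph{flat} trace-free parts $u$ of $h$ and $p$ of $2\hA$. They determine $h$ and $\hA$. Indeed $\tg^{ij}=u^{ij}+\lambda(u)f^{ij}$, where $\lambda(u)=1+O(|u|^2)$ is the unique number that makes this matrix positive and unimodular, and $\lambda$ is smooth. The contraction of \eqref{h} with $\tg_{ij}$ is an identity, and so is that of \eqref{A} once \eqref{h} holds. Hence these equations are equivalent to their flat trace-free parts,
\begin{equation}\label{sys}
D_0u=\mathsf a\,p+F_1,\qquad D_0p=\mathsf b^{kl}\partial_k\partial_lu+F_2,
\end{equation}
with $\mathsf a=N\psi^{-6}$ and $\mathsf b^{kl}=N\psi^2\tg^{kl}$. With $\partial$ denoting spatial derivatives, set
\[
Z=(u,\partial u,p),\quad V=(\psi-1,N\psi-1,\beta),\quad \mathbf V=(V,\partial V,\partial^2V),\quad \mathbf F=(F_1,\partial F_1,F_2).
\]
Then $\mathbf F$ is a smooth function of $(Z,\mathbf V)$, of size $O(|\mathbf V|+|Z|^2)$ near zero.

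\section{Evolution with an outer boundary}
The domain is the ball $B=\{r\le R\}$, and $\Gamma_t=[0,t]\times\partial B$. We take $R=1$ unless $R$ is displayed. In the spherical orthonormal frame, $u$ splits into $a=u^{rr}$, $v^A=u^{rA}$ and the trace-free part $z^{AB}$ of the angular block. We write $u=(a,v,z)$, and $z[p]$ for the last part of $p$. For each $r$ these are fields on the unit sphere, with connection $\nabla$ and divergence $\dv$. Let $(\LL v)_{AB}=\nabla_Av_B+\nabla_Bv_A-\delta_{AB}\dv v$. The radial and angular parts of $\partial_ju^{ij}$ are
\begin{equation}\label{div}
\partial_ra+r^{-1}(3a+\dv v),\qquad \partial_rv+r^{-1}\big(3v+\dv z-\tfrac12\nabla a\big).
\end{equation}

Fix a number $0<c<\frac12$. The boundary conditions at $r=R$ are
\begin{align}
&\cH^i=0,\qquad z[p]+\partial_rz+R^{-1}(z-c\,\LL v)=q,\label{bch}\\
&\psi=\psi_b,\qquad N=1,\label{bce}\\
&\beta^\theta=\beta^\varphi=0,\qquad \partial_k(\psi^6\beta^k)=0.\label{bcb}
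\end{align}
Here $\psi_b$ is independent of time, and the trace-free tensor $q$ prescribes the incoming radiation. Imposing the gauge condition on the boundary follows the practice for harmonic coordinates \cite{KW06}. The last condition in \eqref{bcb} says that $K=0$ there. The term $c\,\LL v$ is what makes the energy estimate below possible.

\emph{Initial data} are smooth $(h,\hA,\psi)$ on $B$ with $\psi>0$ that satisfy $\cH=\cM=0$ and \eqref{psi}. We set $\psi_b=\psi|_{\partial B}$. We call $q$ \emph{compatible} if it is smooth and the second condition in \eqref{bch} holds to all orders at $t=0$, with time derivatives computed from the equations. This fixes only the Taylor series of $q$ at $t=0$, so it does not restrict the initial data.

\begin{theorem}\label{T1}
There is $\delta=\delta(c)>0$ with the following property. Suppose that, for the initial data,
\begin{itemize}
\item[(a)] the linear problem \eqref{beta}, \eqref{bcb} is uniquely solvable for all smooth right-hand sides;
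\item[(b)] $|h|+|\psi-1|+|\beta|<\delta$ on $\partial B$.
\end{itemize}
Then, for every compatible $q$, Eqs.~\eqref{h}--\eqref{beta} with \eqref{bch}--\eqref{bcb} have a unique smooth solution on $[0,T]\times B$ for some $T>0$. It satisfies $\cH=\cM=0$ and $K=0$, and $g$ solves the vacuum Einstein equations. Data that are close in $C^\infty$ and have the same $\psi_b$ give solutions on the same interval, with
\begin{equation}\label{lip}
\|(Z-Z')(t)\|_{L^2(B)}\le C\big(\|(Z-Z')(0)\|_{L^2(B)}+\|q-q'\|_{L^2(\Gamma_t)}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
There are $k\in\mathbb N$ and $\epsilon_0,\nu_0>0$, depending only on $c$, with the following property. Suppose that $\psi_b=1$, that $q$ is compatible and vanishes for $t\ge1$, and that
\[
\epsilon:=\|h(0)\|_{H^{k+1}}+\|\hA(0)\|_{H^k}+\|q\|_{H^k(\Gamma_1)}\le\epsilon_0 .
\]
Then (a) and (b) hold and the solution exists for all $t\ge0$. The fields $h$, $\hA$, $\psi-1$, $N-1$, $\beta$ and each of their derivatives are $O(e^{-\nu_0t})$, uniformly on $B$.
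\end{theorem}

Condition (a) only says that the FCF determines the shift. Strong-field data satisfying (a) and (b) are given in Sec.~\ref{coupled}. By the trace theorem and Borel's lemma, all sufficiently small initial data admit a $q$ as in Theorem~\ref{T2}. The proofs go from flat linear waves to the coupled system.

\subsection{Linear waves on a flat background}\label{flat}
Linearizing at flat space with $\psi_b=1$ gives $V=0$, $p=\partial_tu$ and $\partial_t^2u=\Delta u$. The divergence-free solutions are the Teukolsky waves \cite{T82} and their higher multipoles. Let $Y$ be a spherical harmonic of degree $\ell\ge2$, and put $L=\ell(\ell+1)$ and $\Lambda=L-2$. Using the same letters for the amplitudes, the even and odd modes are
\[
(aY,\ v\nabla Y,\ z\,\LL\nabla Y),\qquad (0,\ v\,{*\nabla Y},\ z\,\LL{*\nabla Y}).
\]
On both vector harmonics $\dv\LL=-\Lambda$. As in \cite{B04}, we use the potentials $\phi=r^3a$ (even) and $\phi=r^2v$ (odd). For trace-free $u$,
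\[
\Delta(x_ix_ju^{ij})=x_ix_j\Delta u^{ij}+4x_i\partial_ju^{ij},\qquad
\Delta(x_ju^{ij})=x_j\Delta u^{ij}+2\partial_ju^{ij}.
\]
Hence a divergence-free wave proportional to $e^{st}$ obeys $\phi''=(s^2+L/r^2)\phi$, and \eqref{div} gives
\begin{equation}\label{rec}
\text{even: } Lv=\frac{\phi'}{r^2},\quad L\Lambda z=\frac{s^2\phi}{r}+\frac{\phi'}{r^2}+\frac{L\phi}{2r^3};
\qquad \text{odd: } \Lambda z=\frac{\phi'}{r}+\frac{\phi}{r^2}.
\end{equation}
Insert this in $sz+z'+z-cv=0$ at $r=1$. The result is
\begin{equation}\label{mode}
\begin{aligned}
\text{even: }&\ (s^2+s+\alpha)(\phi'+s\phi)+d\,s\phi=0, &&\alpha=(\tfrac12-c)\Lambda,&&d=1+c\Lambda,\\
\text{odd: }&\ (s+1)(\phi'+s\phi)+d\,\phi=0, &&\alpha=0,&&d=1+(1-c)\Lambda.
\end{aligned}
\end{equation}
In both cases this reads $\phi'+s\mu\phi=0$ with $\mu=1+d/(s^2+s+\alpha)$, and $\alpha+d\le(1-c)L$.

The outgoing solution has $\phi'/\phi=-s-L/(2s)+L/(2s^2)+O(s^{-3})$ at $r=1$, and $|d-L/2|=(\frac12-c)\Lambda$. For frequency $\omega$, the ratio of the reflected to the outgoing amplitude therefore has modulus
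\begin{equation}\label{refl}
(1-2c)\,\frac{(\ell-1)(\ell+2)}{4(\omega R)^2}+O\big((\omega R)^{-4}\big).
\end{equation}
The leading term is $1-2c$ times that of the Sommerfeld condition on $z$, which is the case $c=0$.

The restriction $c<\frac12$ is necessary for decay. At $c=\frac12$, the static potential $\phi=r^{\ell+1}$ satisfies the even condition for every $\ell$. For $c>\frac12$, the left side of that condition, evaluated on the positive regular solution, is negative at $s=0$ and positive for large real $s$, so there is a growing mode.

The next proposition shows why the Sommerfeld condition cannot be kept for all components.

\begin{proposition}
Let $u$ be a smooth trace-free solution of $\partial_t^2u=\Delta u$ with $(\partial_t+\partial_r+1/r)u=0$ on $\partial B$. Suppose that its initial data are nonzero and supported in $r<R$. Then $\partial_ju^{ij}$ does not vanish identically on $[0,2R]\times B$.
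\end{proposition}

\begin{proof}
For each of the ten conformal Killing fields $X$ of $f$,
\begin{equation}\label{ckv}
\int_BX_i\,\partial_ju^{ij}=\int_{\partial B}\big(aX^r+v_AX^A\big).
\end{equation}
Their restrictions span the vector harmonics with $\ell\le1$, and $z$ has no such part. So the divergence determines the part of $u|_{\partial B}$ with $\ell\le1$.

Suppose that the divergence vanishes, and let $\ell\ge2$. By \eqref{rec}, the Sommerfeld conditions on the even $a$ and $v$ give $\partial_t\phi+\phi'=2\phi$ and $3\partial_t\phi+\Lambda\phi=0$ at $r=1$. Those on the odd $v$ and $z$ give $\partial_t\phi+\phi'=\phi$ and $\partial_t\phi+L\phi=0$. Since $\phi$ vanishes there initially, $u=\partial_ru=0$ on $\Gamma_2$. Thus $u$, extended by zero, is a free wave on $\mathbb R^3$. By Huygens' principle its Cauchy data vanish at $t=2$. Hence $u=0$, a contradiction.
\end{proof}

For the conditions \eqref{bch} we have the following decay estimate. It loses derivatives, but its rate is uniform in $\ell$.

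\begin{lemma}\label{decay}
There are $\nu>0$, $n$ and $C$, depending only on $c$, such that every smooth trace-free $u$ on $(-\infty,T]\times B$ that vanishes for $t\le0$ satisfies
\[
\|u(t)\|_{L^2(B)}\le C\int_0^te^{-\nu(t-t')}|\mathcal F|_n(t')\,dt'.
\]
Here $\mathcal F=\big(\partial_t^2u-\Delta u,\ \partial_ju^{ij},\ (\partial_tz+\partial_rz+z-c\LL v)|_{\partial B}\big)$, and $|\mathcal F|_n(t)$ is the supremum at time $t$ of its space and time derivatives of order at most $n$.
\end{lemma}

\begin{proof}
Extend $u$ with compact support in time and take the Laplace transform. Let $\sigma=\re s\ge-\nu$, with $\nu\le\frac12$ small. In the even case $\alpha\ge2-4c$, so the factors $s^2+s+\alpha$ and $s+1$ in \eqref{mode} are bounded away from zero. Repeating the computation above with sources gives, for $\ell\ge2$,
\begin{equation}\label{ode}
-\phi''+(s^2+L/r^2)\phi=e_0,\qquad \phi(0)=0,\qquad (\phi'+s\mu\phi)(1)=e_1.
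\end{equation}
The terms $e_0,e_1$ are linear in the corresponding harmonic of $\hat{\mathcal F}$ and its radial derivatives. Their coefficients are analytic in $s$ and polynomially bounded in $s$ and $\ell$. We claim that, uniformly in $s$ and $\ell$,
\begin{equation}\label{E}
E:=\int_0^1\big(|\phi'|^2+(|s|^2+L/r^2)|\phi|^2\big)dr\le C\big(\|e_0\|_{L^2}^2+|e_1|^2\big).
\end{equation}

\emph{Case $|s|^2\ge(1-c/2)L$.} Since $|s+1|\ge|s|$,
\[
|\mu-1|\le\frac{(1-c)L-\alpha}{(1-c/2)L-\alpha}\le\frac{1-c}{1-c/2}\le1-\frac c2 .
\]
Thus $\re\mu\ge c/2$ and $|\mu|\le2$. Put $\kappa=c/10$ and $E'=2\re\int rs\phi\bar\phi'$, so that $|E'|\le E$. A multiplier of Morawetz type \cite{M61} gives, using $s^2=2\sigma s-|s|^2$,
\[
\re\!\int_0^1\! e_0\,\overline{(s\phi+\kappa r\phi')}=\sigma(E+\kappa E')+\frac\kappa2E-\Big[\re(\phi'\overline{s\phi})+\frac\kappa2\big(|\phi'|^2+|s\phi|^2-L|\phi|^2\big)\Big]_{r=1}.
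\]
The bracket is at most $-\frac c4|s\phi|^2+C|e_1|(|s\phi|+|e_1|)\le C|e_1|^2$. The other terms on the right add up to at least $\kappa E/4$ if $\nu\le\kappa/8$. This gives \eqref{E}.

\emph{Case $|s|^2\le(1-c/2)L$.} Multiplying by $\bar\phi$ gives
\[
\tfrac c4E+\re(s\mu)|\phi(1)|^2\le\re\Big(\int_0^1e_0\bar\phi+e_1\bar\phi(1)\Big).
\]
As $\sup|\phi|^2\le E$, it is enough to show that $\re(s\mu)\ge-C\nu$ and then take $\nu$ small. In the odd case $\re(s\mu)=\sigma+d\re(s+1)^{-1}\ge-\nu$. In the even case
\[
\re(s\mu)=\sigma+d\,\frac{(1+\sigma)|s|^2+\sigma\alpha}{|s^2+s+\alpha|^2}.
\]
The fraction can be negative only if $|s|^2\le2\nu\alpha$. Then $|s^2+s+\alpha|\ge\alpha/2$ for small $\nu$, and $\re(s\mu)\ge-\nu(1+4d/\alpha)$. The ratio $d/\alpha$ is bounded in $\ell$, so \eqref{E} follows.

By \eqref{E} and the Fredholm alternative, \eqref{ode} has a unique solution, analytic in $s$. Now \eqref{rec}, with its source terms, and \eqref{ckv} express $\hat u|_{\partial B}$ through $\hat{\mathcal F}$. The last two entries of $\hat{\mathcal F}$ and \eqref{div} then give $\partial_r\hat u|_{\partial B}$. Each scalar harmonic of each Cartesian component of $r\hat u$ therefore solves \eqref{ode} with $\mu=1$ and known $e_0,e_1$. For $\mu=1$ the argument of the first case works for all $s$ in the half-plane and all $L\ge0$.

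We sum over harmonics, absorbing powers of $\ell$ by angular derivatives. This yields $\hat u=\mathcal U(s)\hat{\mathcal F}$, where $\mathcal U(s):C^{n_1}\to L^2(B)$ is analytic on $\re s\ge-\nu$ and has norm at most $C|s+1|^{n_1}$, for some $n_1$. The inverse Laplace transform of $(s+1)^{-n_1-2}\mathcal U(s)$ vanishes for $t<0$ and is $O(e^{-\nu t})$. Its convolution with $(\partial_t+1)^{n_1+2}\mathcal F$ is $u$.
\end{proof}

\subsection{Hyperbolic sector on a prescribed background}
Define
\[
\cT u=\big(-\dv v,\ \tfrac12\nabla a-\dv z,\ c\,\LL v\big),\qquad \cB Z=\partial_ru-\cT u+(3a,\,3v,\,z+z[p]).
\]
Since $\cH^i=\partial_ju^{ij}+\partial_i\lambda(u)$, conditions \eqref{bch} take the form
\begin{equation}\label{lbc}
(\cB+\mathsf e)Z=G\quad\text{on }\partial B,
\end{equation}
where $G=(0,0,q)$ and the matrix $\mathsf e=\mathsf e(u)$ is $O(|u|)$. We extend $\mathsf e$ to $B$ with a radial cutoff.

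In this subsection \eqref{sys}, \eqref{lbc} is regarded as a linear problem on $0\le t\le T\le1$, with arbitrary smooth coefficients and sources, $\mathsf a>0$ and $\mathsf b>0$. Let $\mathbf c$ collect $\mathsf a,\mathsf b,\beta,\mathsf e$ and their first spatial derivatives, and put $\nn{Z}_k^2=\sum_{j\le k}\|\partial_t^jZ\|^2_{H^{k-j}(B)}$. A subscript $B$ or $\Gamma_t$ denotes the $L^2$ norm on that set.

\begin{lemma}\label{lin}
There is $\delta_1(c)>0$ such that the following holds if $|\mathsf a-1|+|\mathsf b-f|+|\beta|+|\mathsf e|\le\delta_1$ on $\Gamma_T$. Smooth data that satisfy \eqref{lbc} to all orders at $t=0$ give a unique smooth solution, and
\begin{equation}\label{E0}
\|Z(t)\|_B^2+\|Z\|_{\Gamma_t}^2\le C\Big(\|Z(0)\|_B^2+\|G\|_{\Gamma_t}^2+\int_0^t\|\mathbf F\|_B^2\Big).
\end{equation}
For $k\ge6$,
\begin{multline}\label{Ek}
\nn{Z}_k^2(t)+\|Z\|^2_{H^k(\Gamma_t)}\le C_k\Big(\nn{Z}_k^2(0)+\|G\|^2_{H^k(\Gamma_t)}+\sup_{[0,t]}\nn{\mathbf F}_{k-1}^2\\
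+\int_0^t\big(\nn{Z}_k^2+\nn{\mathbf F}_k^2+\nn{\mathbf c}_k^2\nn{Z}_{k-1}^2\big)\Big).
\end{multline}
Apart from $c$ and lower bounds for $\mathsf a,\mathsf b$, the constant $C$ depends only on the $C^1$ norms of the coefficients, and $C_k$ only on $k$ and $\sup\nn{\mathbf c}_{k-1}$.
\end{lemma}

\begin{proof}
Away from $\partial B$ the usual energy estimate applies. After a radial cutoff, which changes $\mathbf F$ by $O(|Z|)$, we may assume that $Z$ is supported in a collar of width at most $\delta_1$, where the coefficients are within $2\delta_1$ of their flat values. Below, $C_0$ denotes constants that depend only on $c$. Put
\[
\Theta=\|Z\|^2_{\Gamma_t},\qquad P=\|z[p]\|_{\Gamma_t},\qquad
\mathcal I=\|Z(0)\|_B^2+\|G\|^2_{\Gamma_t}+\int_0^t\big(\|Z\|_B^2+\|\mathbf F\|_B^2\big).
\]
By \eqref{sys} and the trace theorem, $\|u(t)\|_B^2+\|u\|_{\Gamma_t}^2+\|F_1\|_{\Gamma_t}^2\le C\mathcal I$. So on $\Gamma_t$
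\begin{equation}\label{sub}
\partial_ru=\cT u-(0,0,z[p]),\qquad p=\partial_tu,
\end{equation}
up to errors whose product with $Z$ has integral at most $C_0\delta_1\Theta+C\mathcal I$.

\emph{Step 1: a weighted energy.} On the unit sphere,
\[
\int|\LL v|^2=2\!\int(|\nabla v|^2-|v|^2),\quad \int|\nabla z|^2=2\!\int(|\dv z|^2-|z|^2),\quad \int|\dv v|^2\le\int(|\nabla v|^2+|v|^2).
\]
The operator $\cT$ is symmetric for the $L^2$ product defined by $|u|_W^2=\frac12a^2+|v|^2+\frac1{2c}|z|^2$. Write $\xi=\dv z$ and $\eta=\frac12\nabla a$. From $|\eta-\xi|^2\le(\frac12+c)(2|\eta|^2+|\xi|^2/c)$ we get
\begin{equation}\label{T}
\int|\cT u|_W^2\le(\tfrac12+c)\int|\nabla u|_W^2+C_0\int|u|^2 .
\end{equation}
Consider
\[
E_W=\frac12\int_B\big(\mathsf a|p|_W^2+\mathsf b^{kl}\langle\partial_ku,\partial_lu\rangle_W\big)-\frac12\int_{\partial B}\langle u,\cT u\rangle_W .
\]
A boundary term is absorbed into the energy in a similar way in \cite{FS19}. The last integral equals $2\int dr\int_{S^2}\langle\partial_ru,\cT u\rangle_W$. Because $\frac12+c<1$, \eqref{T} gives $\|Z\|_B^2\le C_0(E_W+\|u\|_B^2)$ for small $\delta_1$.

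Up to the errors allowed above, the volume term of $E_W$ changes by the flux $\int_{\Gamma_t}\langle p,\partial_ru\rangle_W$. By \eqref{sub}, the part of the flux containing $\cT u$ cancels the change of the boundary term, and the rest is $-P^2/(2c)$. Hence
\begin{equation}\label{s1}
\|Z(t)\|_B^2+P^2\le C_0\delta_1\Theta+C\mathcal I .
\end{equation}

\emph{Step 2: the other boundary values.} Let $\mathsf S^k(x)$ be symmetric bilinear forms on trace-free tensors. Integration by parts shows that $\int_B\mathsf S^k(p,\partial_ku)$ changes, up to the same errors, by the flux
\[
\int_{\Gamma_t}\Big(\mathsf S^k(\partial_ru,\partial_ku)+\tfrac12\mathsf S^r(p,p)-\tfrac12\mathsf S^r(\partial_lu,\partial_lu)\Big).
\]
Write $I\approx0$ if $|I|\le C_0(\|Z(t)\|_B^2+\delta_1\Theta+P\Theta^{1/2})+C\mathcal I$. Every such flux is $\approx0$. In the rest of this step norms and products are taken on $\Gamma_t$. A radial $\mathsf S^k$ that acts on one block $y\in\{a,v,z\}$ gives
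\begin{equation}\label{rel}
\|y[p]\|^2+\|\partial_ry\|^2-\|\nabla y\|^2\approx0 .
\end{equation}
The tangential forms $\mathsf S^A(u,u')=z^{AB}v'_B+z'^{AB}v_B$ and $\mathsf S^A(u,u')=av'^A+a'v^A$ give
\[
\tfrac12\langle\partial_rz,\LL v\rangle+\langle\partial_rv,\xi\rangle\approx0,\qquad
\langle\partial_ra,\dv v\rangle+2\langle\partial_rv,\eta\rangle\approx0 .
\]
Insert \eqref{sub} in \eqref{rel} for $y=z$ and in these two relations. We find that
\[
I_1=c^2\|\nabla v\|^2-\|\xi\|^2,\quad I_2=c\|\nabla v\|^2+\langle\eta-\xi,\xi\rangle,\quad I_3=\langle\eta-\xi,\eta\rangle-\tfrac12\|\dv v\|^2
\]
are all $\approx0$. Moreover
\[
I_3+\frac{2-c}{c}I_2-\frac1{c^2}I_1=\Big\|\eta+\frac{1-c}{c}\,\xi\Big\|^2+(1-c)\|\nabla v\|^2-\frac12\|\dv v\|^2 .
\]
Since $c<\frac12$, this controls $\nabla v$ and $\eta+\frac{1-c}c\xi$. Then $I_1$ controls $\xi$, and hence $\nabla z$ and $\nabla a$. Finally \eqref{sub} controls $\partial_ru$, and \eqref{rel} controls $p$. Thus $\Theta\approx0$, and for small $\delta_1$
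\[
\Theta\le C_0\big(\|Z(t)\|_B^2+P^2\big)+C\mathcal I .
\]
With \eqref{s1} and Gronwall's inequality this proves \eqref{E0}.

\emph{Step 3: higher derivatives.} Commute the problem up to $k$ times with $\partial_t$, the rotations and derivatives cut off away from $\partial B$. The commutators contribute to $\mathbf F$, and by the trace theorem to $G$, products of $i$ derivatives of $\mathbf c$ and $j$ derivatives of $Z$, with $i,j\le k$ and $i+j\le k+1$. For $k\ge6$ one factor has order at most $k-3$, so its supremum is bounded by $\nn{\cdot}_{k-1}$. The boundary is not characteristic, as $\mathsf a\,\mathsf b^{rr}\ne(\beta^r)^2$. Hence in the collar \eqref{sys} expresses $\partial_rZ$ through $\mathbf F$, $Z$ and tangential derivatives of $Z$. Induction on the number of radial derivatives gives \eqref{Ek}.

\emph{Step 4: existence.} For $0\le\tau\le1$ let $\cB_\tau Z=\tau(\cB+\mathsf e)Z+(1-\tau)(\partial_ru+p)$. The estimates hold uniformly in $\tau$ after $\delta_1$ is reduced once more. Indeed, if $1-\tau\le\delta_2$ with $\delta_2(c)$ small, the change can be included in $\mathsf e$. If $1-\tau\ge\delta_2$, Step 1 with $\tau\cT$ in place of $\cT$ gives \eqref{s1} with $P=\|p\|_{\Gamma_t}$. With this $P$, the $W$-weighted sum of \eqref{rel} and \eqref{T} give $\Theta\approx0$ directly.

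Subtracting a function with the right Taylor series, we may assume that the initial data vanish and that the sources vanish to infinite order at $t=0$. For $\tau=0$, eliminating $p$ leaves uncoupled scalar wave equations. Their boundary operator is the derivative along the sum of a future timelike vector tangent to $\Gamma_T$ and a positive multiple of the outward normal. Such problems have smooth solutions for these data \cite{S70,KRSW09}. Subtracting one, we may assume $\mathbf F=0$.

Let $\mathcal SG$ be the solution with $\cB_0Z=G$. Complete, in the norm of $H^k(\Gamma_T)$, the smooth $G$ that vanish to infinite order at $t=0$. By \eqref{Ek} and Gronwall's inequality, the operators $\cB_\tau\mathcal S$ are bounded above and below on this space, uniformly in $\tau$. They are affine in $\tau$, and $\cB_0\mathcal S$ is the identity. By the method of continuity $\cB_1\mathcal S$ is invertible for every $k\ge6$, which gives a smooth solution.
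\end{proof}

\subsection{Propagation of the gauge and of the constraints}

\begin{proposition}\label{prop}
Consider a smooth solution of \eqref{h}--\eqref{beta} with $N,\psi>0$ and with $\partial_t$ timelike on $\Gamma_T$. Suppose that $\cH=\cM=0$ at $t=0$, and that $\cH=0$, \eqref{bce} and \eqref{bcb} hold on $\Gamma_T$. Then $\cH$, $\cM$, $K$ and the Einstein tensor vanish on $[0,T]\times B$.
\end{proposition}

\begin{proof}
The flat divergence of \eqref{h}, combined with \eqref{beta}, is
\begin{equation}\label{H}
\Lo\cH^i=2N\psi^{-6}\cM^i+\tfrac23\cH^i\partial_k\beta^k .
\end{equation}
By \eqref{h}, the extrinsic curvature of $g$ has trace-free part $\psi^{-10}\hA^{ij}$. Its trace obeys $N\psi^6K=\partial_k(\psi^6\beta^k)-\partial_t\psi^6$, so $K=0$ on $\Gamma_T$.

Let $\rho=G_{\mu\nu}n^\mu n^\nu$, $J_i=-G_{\mu i}n^\mu$ and $S_{ij}=G_{ij}$ be the projections of the Einstein tensor, where $n^\mu$ is the unit normal. We use the 3+1 identities of \cite{G12}. The Gauss and Codazzi equations and \eqref{psi} give
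\[
\rho=\rho_0+\tfrac13K^2,\quad J_i=j_i-\tfrac23D_iK,\qquad \rho_0:=-\tfrac12\psi^{-4}\partial_k\cH^k,\quad j^i:=\psi^{-10}\cM^i .
\]
Equations \eqref{psi} and \eqref{N} imply $D_iD^iN=N\psi^{-12}|\hA|^2$. The identity
\[
\Lo K=-D_iD^iN+NK_{ij}K^{ij}+\tfrac12N(\rho+S^i{}_i)
\]
then determines $S^i{}_i$. For an arbitrary metric, \eqref{A} holds with $\bar R^{ij}$ replaced by $\tilde R^{ij}-\psi^8S^{ij}$. Comparison determines the trace-free part of $S^{ij}$. Altogether
\[
S^{ij}=\Sigma^{ij}+\tfrac13\gamma^{ij}\big(2N^{-1}\Lo K-K^2\big),\qquad
\Sigma^{ij}:=-\psi^{-8}\big(\tg^{k(i}\partial_k\cH^{j)}-\tfrac12\tg^{ij}\partial_k\cH^k\big).
\]
The contracted Bianchi identities are
\begin{align}
\Lo J_i+D_j(NS^j{}_i)&=NKJ_i-\rho D_iN,\label{B1}\\
\Lo\rho+N^{-1}D_i(N^2J^i)&=N(K\rho+K_{ij}S^{ij}).\label{B2}
\end{align}
In \eqref{B1}, the terms that contain none of $\rho_0$, $j$, $\Sigma$ equal $-\frac13D_i(NK^2)$ on each side, and cancel. What remains is $\Lo j_i+D_j(N\Sigma^j{}_i)=NKj_i-\rho_0D_iN$, that is,
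\begin{equation}\label{M}
D_0\cM^i=\tfrac12N\psi^2\tg^{kl}\partial_k\partial_l\cH^i+\text{terms linear and homogeneous in }(\cH,\partial\cH,\cM).
\end{equation}
By \eqref{H} and \eqref{M}, $\cH$ solves a linear homogeneous system of wave equations for the metric $g$. It has zero initial data and zero Dirichlet data on a timelike boundary. Hence $\cH=0$ and $\cM=0$.

In \eqref{B2}, both $\Lo\rho$ and the right side now equal $\frac23K\Lo K$. Therefore $D_i(N^2D^iK)=0$ on each slice. Since $K=0$ on $\partial B$, we get $K=0$, and then $\rho=J_i=S_{ij}=0$.
\end{proof}

\subsection{The coupled system}\label{coupled}

\begin{proof}[Proof of Theorem~\ref{T1}]
We start with the elliptic sector. Its linearization with respect to $V$ is triangular. The first two diagonal entries are both
\[
\mathcal P=\tilde\Delta-\tfrac18\bar R-\tfrac78|\hA|^2\psi^{-8},\qquad
\mathcal P(\psi\chi)=\psi^5\big(D_iD^i-\psi^{-12}|\hA|^2\big)\chi .
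\]
So $\mathcal P$ is invertible with Dirichlet data, and $0<N\le1$ by the maximum principle.

The third entry is the shift operator, which has the elliptic symbol of the conformal vector Laplacian of $\tg$. For $h=0$ and $\psi_b=1$, the problem \eqref{beta}, \eqref{bcb} is variational on fields normal to $\partial B$, with form
\begin{equation}\label{form}
\int_B\big(|\partial\beta|^2+\tfrac13(\partial_k\beta^k)^2\big)+\int_{\partial B}\big(2R^{-1}+8\partial_r\psi\big)|\beta|^2 .
\end{equation}
This is coercive in flat space. Hence (a) holds near flat data, and the complementing condition \cite{ADN} holds whenever (b) does, for small $\delta$. By (a), the third entry is invertible in Sobolev spaces.

The implicit function theorem now gives $V\in H^4$ as a smooth function of $(u,p)$ on a neighborhood $\mathcal O$ of the initial data in $H^3\times H^2$. We take $\delta$ and $\mathcal O$ so small that the hypotheses of Lemma~\ref{lin} hold on $\mathcal O$. Apply the elliptic estimates to differences and to the differentiated equations, and count derivatives as in Step 3 above. This bounds $\nn{\mathbf V}_5$ in terms of $\nn{Z}_5$ and gives
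\begin{equation}\label{ell}
\|\mathbf V-\mathbf V'\|_B\le C\|Z-Z'\|_B,\qquad \nn{\mathbf V}_k\le C_k(\nn{Z}_{k-1})\,(1+\nn{Z}_k)\quad(k\ge6).
\end{equation}
The same bounds follow for $\mathbf F$ and $\mathbf c$, so no derivative is lost in the coupling.

The equations determine a formal Taylor series of $(u,p,V)$ at $t=0$. Equations \eqref{H} and \eqref{M} are differential consequences of \eqref{h}--\eqref{beta}, so they hold for this series. They show that $\cH$ vanishes to infinite order at $t=0$. As $q$ is compatible, all of \eqref{bch} holds to infinite order.

Choose a smooth $(u^0,p^0)$ with this Taylor series and with $\sup\nn{Z^0}_6\le C(1+\nn{Z}_6(0))$. Let $(u^{n+1},p^{n+1})$ solve \eqref{sys}, \eqref{lbc} with coefficients and sources computed from $(u^n,p^n)$. All iterates have the same Taylor series, so Lemma~\ref{lin} applies. By \eqref{Ek} and \eqref{ell}, $y_n=\nn{Z^n}_k^2$ satisfies
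\begin{equation}\label{it}
y_{n+1}(t)\le C_k\Big(1+\int_0^t(y_n+y_{n+1})\Big),
\end{equation}
where $C_k$ depends on the data and on bounds for the two iterates at order $k-1$.

For $k=6$, fix $C_6\ge\sup y_0$ corresponding to the bound $\nn{Z}_5(0)+1$. In the norm of order 5, $Z^n$ moves by at most $Ct\sup y_n^{1/2}$ in time $t$. Induction and continuity therefore give a $T>0$ such that, on $[0,T]$, all iterates stay in $\mathcal O$, obey that bound and satisfy $y_n\le2C_6$. This $T$ depends only on $\mathcal O$ and on bounds for $\nn{Z}_6(0)$ and $\|q\|_{H^6}$. For $k>6$, induction on $k$ makes \eqref{it} a linear inequality, so the $y_n$ are bounded on the same interval.

For the difference of two iterates, the boundary source is $(\mathsf e(u^{n-1})-\mathsf e(u^n))Z^n$. Its $L^2(\partial B)$ norm is at most $C\|u^n-u^{n-1}\|_{H^1}$. Thus \eqref{E0} and \eqref{ell} give
\[
\|(Z^{n+1}-Z^n)(t)\|_B^2\le C\int_0^t\|Z^n-Z^{n-1}\|_B^2 .
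\]
The iterates converge in $L^2$, and by interpolation in $C^\infty$, to a solution. The same estimate for two solutions gives uniqueness and \eqref{lip}. Proposition~\ref{prop} gives the remaining statements.
\end{proof}

The hypotheses allow strong fields. Take $h=0$, $\psi_b=1$ and any smooth flat transverse traceless $\hA$ with compact support, of any amplitude. Then (a) and (b) hold for all large $R$. Indeed, sub- and supersolutions give a solution $\psi\ge1$ of \eqref{psi}. It has $|\Delta\psi|\le|\hA|^2/8$, so $\partial_r\psi=O(R^{-2})$ on $\partial B$ and \eqref{form} is coercive. The source in \eqref{beta} is $\partial_j(2N\psi^{-6}\hA^{ij})$ with $N\psi^{-6}\le1$, so the value of \eqref{form} on the solution is bounded independently of $R$. Rescaling and elliptic regularity in $r\ge R/2$ give $\beta=O(R^{-1/2})$ on $\partial B$.

\subsection{Long-term evolution of perturbed flat spacetime}
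Lemma~\ref{decay} gives decay but loses derivatives, whereas Lemma~\ref{lin} loses none but allows exponential growth. Combining two such estimates by interpolation is a classical device (compare \cite{K80}). It works here because the growth rate does not depend on the number of derivatives.

\begin{proof}[Proof of Theorem~\ref{T2}]
By the maximum principle, the positive solution of the Lichnerowicz equation \eqref{psi} with $\psi_b=1$ is unique. So for small $\epsilon$ the data lie on the branch through flat space, and (a) and (b) hold. The preceding proof gives a fixed existence time $T_0\le1$ whenever $\nn{Z}_6(0)$ and $\|q\|_{H^6}$ are small. For $t\ge T_0$ put
\[
\Omega_t=[t-T_0,t]\times B,\qquad b_j(t)=\|Z\|_{H^j(\Omega_t)} .
\]
Let $m=n+7$, with $n$ and $\nu$ from Lemma~\ref{decay}. The integer $k>3m$ is fixed below.

At $t=0$ the equations give $\nn{Z}_k\le C_k\epsilon$. Inequality \eqref{it}, applied to the solution itself, gives $b_k(T_0)\le C_k$. Comparison with the flat solution, as in \eqref{lip}, gives $b_0(T_0)\le C\epsilon$. Thus $b_m(T_0)\le C_k\epsilon^{1-m/k}$. For small $\epsilon>0$ the inequality
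\begin{equation}\label{boot}
b_m(t)\le\epsilon^{2/3}e^{-2\nu t/3}
\end{equation}
therefore holds strictly at $t=T_0$. We assume it on $[T_0,T]$ and improve it.

\emph{Nonlinear terms.} Write the elliptic problem with its flat linear operators on the left. These commute with $\partial_t$, and the right-hand sides vanish to second order at $(Z,\mathbf V)=0$. The implicit function theorem gives $\sup_{\Omega_t}|\mathbf V|\le Cb_m$. The flat elliptic estimates and the Moser inequalities \cite{Tay} give $\|\mathbf V\|_{H^j}\le C_jb_m(b_j+\|\mathbf V\|_{H^j})$ on $\Omega_t$, and the last term can be absorbed. Put
\[
Q_1=\partial_tu-p,\qquad Q_2=\partial_tp-\Delta u,\qquad Q_3^i=\partial_ju^{ij}.
\]
The Dirac gauge holds in the whole ball, so $Q_3=-\partial\lambda(u)$ is quadratic. Using \eqref{sys} for $Q_1$ and $Q_2$, we obtain on $\Omega_t$, for $1\le j\le k$,
\begin{equation}\label{quad}
\|(\mathbf V,\mathbf F,Q_1,Q_3)\|_{H^j}+\|Q_2\|_{H^{j-1}}\le C_j\,b_m\,b_j .
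\end{equation}

\emph{Growth of the high norm.} Let $\mathcal E^2=\sum_{j\le k}\|\partial_t^jZ\|_B^2$, and let $\mathcal E^*(t)$ be the supremum of $\mathcal E$ on $[t-T_0,t]$. Apply \eqref{E0} to $\partial_t^j(u,p)$. Every commutator contains a time derivative of a coefficient and is therefore quadratic. The Moser inequalities, the trace theorem and \eqref{quad} give
\[
\mathcal E^*(t)\le C_1\mathcal E(t-T_0)+C_k(b_mb_k+\epsilon).
\]
Here $C_1\ge1$ comes from \eqref{E0} and is \emph{independent of $k$}.

To recover the spatial derivatives, use
\[
\Delta u=\partial_tp-Q_2,\qquad p=\partial_tu-Q_1,\qquad \cB Z=(Q_3,q)\ \text{ on }\partial B .
\]
By \eqref{T}, the symbol of $\cT$ at a unit covector has $W$-norm less than one. So $(\Delta,\partial_r-\cT)$ satisfies the complementing condition. Its elliptic estimates \cite{ADN} trade one spatial derivative of $Z$ for one time derivative. After $k$ steps, $b_k\le C_k(\mathcal E^*+b_mb_k+\epsilon)$. For small $\epsilon$ we absorb $b_mb_k$ and find $\mathcal E^*(t)\le2C_1\mathcal E(t-T_0)+C_k\epsilon$. Hence
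\begin{equation}\label{high}
b_k(t)\le C_k\,\epsilon\,e^{\omega_0t},\qquad \omega_0=T_0^{-1}\ln(2C_1).
\end{equation}

\emph{Decay of the low norm.} Apply Lemma~\ref{decay} to $\zeta(t)u$, where $\zeta$ vanishes near $t\le0$ and equals one for $t\ge T_0$. For $t\le1$ we have $|\mathcal F|_n\le C_k\epsilon$ by \eqref{high}. For $t\ge1$ we have $\mathcal F=(\partial_tQ_1+Q_2,\,Q_3,\,z[Q_1])$. Then \eqref{quad}, \eqref{boot} and the Sobolev embedding give $|\mathcal F|_n\le C\epsilon^{4/3}e^{-4\nu t/3}$. Therefore
\begin{equation}\label{low}
\|u(t)\|_B\le C_k\,\epsilon\,e^{-\nu t}.
\end{equation}

\emph{Closing the argument.} From $p=\partial_tu-Q_1$ and \eqref{quad} we get $b_m\le C\|u\|_{H^{m+1}(\Omega_t)}$. Interpolating between \eqref{low} and \eqref{high} gives
\[
b_m(t)\le C_k\,\epsilon\,\exp\Big[-\nu t+\frac{m+1}{k}(\nu+\omega_0)t\Big].
\]
Fix $k>3(m+1)(1+\omega_0/\nu)$, and then take $\epsilon_0$ small. We obtain $b_m\le C_k\epsilon e^{-2\nu t/3}$, which strictly improves \eqref{boot}. Since $b_m$ controls $\nn{Z}_6$, the solution can be restarted at $T$. By continuity it is global and \eqref{boot} holds for all $t\ge T_0$.

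Finally, $b_m\to0$. For any larger $k$, the absorptions leading to \eqref{high} are thus valid from some time on. Interpolation with \eqref{low} gives $b_j=O(e^{-2\nu t/3})$ for every $j$, and \eqref{quad} gives the decay of $V$. The theorem holds with $\nu_0=2\nu/3$.
\end{proof}

\section{Conclusions}
The simulations of \cite{CC10} indicated that the hyperbolic sector of the FCF, with the elliptic variables fixed, can be evolved in a finite domain and radiates its perturbations away. In vacuum we have proved both properties for the coupled nonlinear system with the boundary conditions \eqref{bch}--\eqref{bcb}. The local theorem allows strong interior fields, the global one covers small data, and in both the result is an exact solution of the Einstein equations in the prescribed gauge. The conditions are local and of first order. They preserve the Dirac gauge, which the componentwise Sommerfeld condition does not, and they reduce the leading reflection \eqref{refl} by the factor $1-2c$. Conditions of higher order that reflect less are known for other formulations \cite{BS06}.

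Lemma~\ref{lin} holds on any smooth background that is nearly flat at the boundary, including that of a rotating star. We have not treated the coupling to a fluid or the convergence of a discretization. Also, Theorem~\ref{T2} concerns data that satisfy the gauge exactly: by \eqref{H} and \eqref{M}, a gauge error is reflected at the boundary rather than absorbed.

\begin{thebibliography}{99}
\bibitem{B04} Bonazzola S, Gourgoulhon E, Grandcl\'ement P and Novak J 2004 \emph{Phys. Rev.} D \textbf{70} 104007
\bibitem{CC10} Cordero-Carri\'on I, Cerd\'a-Dur\'an P and Ib\'a\~nez J M 2010 Dynamical spacetimes and gravitational radiation in a Fully Constrained Formulation, arXiv:1003.0868
\bibitem{CC12} Cordero-Carri\'on I, Cerd\'a-Dur\'an P and Ib\'a\~nez J M 2012 \emph{Phys. Rev.} D \textbf{85} 044023, arXiv:1108.0571
\bibitem{CC08} Cordero-Carri\'on I, Ib\'a\~nez J M, Gourgoulhon E, Jaramillo J L and Novak J 2008 \emph{Phys. Rev.} D \textbf{77} 084007
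\bibitem{CC09} Cordero-Carri\'on I \emph{et al} 2009 \emph{Phys. Rev.} D \textbf{79} 024017
\bibitem{SP25} Santos-P\'erez S, Cordero-Carri\'on I and Cerd\'a-Dur\'an P 2025 arXiv:2503.10323
\bibitem{NB04} Novak J and Bonazzola S 2004 \emph{J. Comput. Phys.} \textbf{197} 186
\bibitem{NCV10} Novak J, Cornou J-L and Vasset N 2010 \emph{J. Comput. Phys.} \textbf{229} 399
\bibitem{FN99} Friedrich H and Nagy G 1999 \emph{Commun. Math. Phys.} \textbf{201} 619
\bibitem{KW06} Kreiss H-O and Winicour J 2006 \emph{Class. Quantum Grav.} \textbf{23} S405
\bibitem{KRSW09} Kreiss H-O, Reula O, Sarbach O and Winicour J 2009 \emph{Commun. Math. Phys.} \textbf{289} 1099
\bibitem{FS19} Fournodavlos G and Smulevici J 2019 arXiv:1912.07338
\bibitem{AM03} Andersson L and Moncrief V 2003 \emph{Ann. Henri Poincar\'e} \textbf{4} 1
\bibitem{Su26} Su Y L 2026 arXiv:2611.20532
\bibitem{PS18} Pokojovy M and Schnaubelt R 2018 arXiv:1812.07118
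\bibitem{T82} Teukolsky S A 1982 \emph{Phys. Rev.} D \textbf{26} 745
\bibitem{M61} Morawetz C S 1961 \emph{Commun. Pure Appl. Math.} \textbf{14} 561
\bibitem{S70} Sakamoto R 1970 \emph{J. Math. Kyoto Univ.} \textbf{10} 349 and 403
\bibitem{G12} Gourgoulhon E 2012 \emph{3+1 Formalism in General Relativity} (Berlin: Springer)
\bibitem{ADN} Agmon S, Douglis A and Nirenberg L 1964 \emph{Commun. Pure Appl. Math.} \textbf{17} 35
\bibitem{K80} Klainerman S 1980 \emph{Commun. Pure Appl. Math.} \textbf{33} 43
\bibitem{Tay} Taylor M E 2011 \emph{Partial Differential Equations III} 2nd edn (New York: Springer) ch 13
\bibitem{BS06} Buchman L T and Sarbach O C A 2006 \emph{Class. Quantum Grav.} \textbf{23} 6709
\end{thebibliography}

\end{document}
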